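\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\p}{\partial}
\newcommand{\sa}{\langle}
\newcommand{\da}{\rangle}
\newcommand{\D}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[The sharp $L^p$ Rellich theorem]{The sharp $L^p$ Rellich theorem for asymptotically flat diffusions in exterior domains}
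\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $-\D(A(x)\nabla u)+Vu=\kappa u$, $\kappa>0$, outside a ball of $\Rn$, where $A$ is Lipschitz and asymptotically flat and $V=O(|x|^{-1})$ is real. For a wide class of decay rates of the coefficients we determine exactly which $L^p$ spaces can contain a nontrivial solution. When $V=0$, the bound $|A-I|+|x||\nabla A|\le c/\log|x|$ excludes solutions in the endpoint space $L^{2n/(n-1)}$ if and only if $c\le \pi(n-1)/n$. This answers, in sharp form, a question of Banerjee and Garofalo. When $\limsup|x||V|=M$, there are no $L^2$ solutions for $\kappa>4M^2/\pi^2$. Thus Kato's bound $M^2$ can be replaced in every dimension by the optimal one-dimensional bound of Atkinson and Everitt. The proof rests on a sharp $L^1$ Bernstein inequality for nonnegative trigonometric polynomials.
\end{abstract}

\maketitle

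\tableofcontents

\section{Introduction}\label{S:intro}

A wave of positive energy cannot be too small at infinity. The first quantitative form of this principle is due to Rellich \cite{Re}. If $u\not\equiv0$ solves $-\Delta u=\kappa u$, with $\kappa>0$, in $\Om=\{x\in\Rn\mid |x|>1\}$, $n\ge2$, then for some $c>0$ and all large $R$
\begin{equation}\label{rellich}
\int_{R<|x|<2R}|u|^2\,dx\ge cR .
\end{equation}
The radial solution $|x|^{1-\frac n2}J_{\frac n2-1}(\sqrt\kappa|x|)$ shows that this is optimal. It lies in $L^p(\Om)$ for all $p>\frac{2n}{n-1}$, whereas no nontrivial solution lies in $L^p(\Om)$ when $0<p\le\frac{2n}{n-1}$, see \cite{BG1}.

In \cite{BG2} Banerjee and Garofalo studied the equation $-\D(A\nabla u)=\kappa u$ under the assumption that $B=A-I_n$ satisfies
\begin{equation}\label{power}
|B(x)|+|x||\nabla B(x)|\le C|x|^{-\alpha}\qquad\text{for some }\alpha>0.
\end{equation}
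They obtained \eqref{rellich} with $R^{1-\delta}$ in place of $R$, for every $\delta>0$, and concluded that there is no nontrivial solution in $L^p(\Om)$ for $0<p<\frac{2n}{n-1}$. They asked whether the loss of the endpoint comes from the proof or from the equation.

Lower bounds of this kind have a long history, starting with Kato \cite{Ka} and Agmon \cite{Ag}. Variable leading coefficients and oscillating potentials were treated, among others, by Mochizuki \cite{Mo}, Uchiyama and Yamada \cite{UY}, and Arai and Uchiyama \cite{AU}. Koch and Tataru \cite{KT} excluded embedded eigenvalues for Lipschitz metrics and rough potentials. Ito and Skibsted \cite{IS} showed that the integral in \eqref{rellich} cannot be $o(R)$, on a large class of smooth manifolds with remainders of power decay. By H\"older's inequality a result of that type covers $p=\frac{2n}{n-1}$. Hence, for smoother coefficients with power decay, the endpoint by itself should be regarded as known.

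To our knowledge, these works do not locate the point at which a bound on the size of the coefficients stops implying Rellich's theorem. The gap is already present for $-\Delta+V$ with $\limsup|x||V(x)|=M$. Kato's theorem excludes eigenvalues $\kappa>M^2$, and the general threshold of Avramska-Lukarska, Hundertmark and Kova\v{r}\'{\i}k \cite{AHK} reduces to the same value for this class. On the half-line, Atkinson and Everitt \cite{AE} proved that the true threshold is $4M^2/\pi^2$; see \cite{CLL} for a recent account and for the discrete analogue. The factor $2/\pi$ is the mean of $|\sin2\theta|$ along the Pr\"ufer angle $\theta$, which is not available for non-radial coefficients.

This paper finds the exact transition in every dimension, without any symmetry assumption, for the equation
\begin{equation}\label{eq}
-\D(A(x)\nabla u)+V(x)u=\kappa u\qquad\text{in }\Om,\quad \kappa>0 .
\end{equation}
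Our substitute for the Pr\"ufer angle is the inequality
\begin{equation}\label{bern}
\int_0^{2\pi}|T'|\le\frac{2m}{\pi}\int_0^{2\pi}T
\end{equation}
for \emph{nonnegative} trigonometric polynomials $T$ of degree at most $m$. It gains a factor $2/\pi$ over the classical Bernstein inequality. We know of no reference for it, and prove it in Lemma \ref{L:bern}. On a ball of radius $|y|^{1/2}$ around a distant point $y$, a solution $u$ is close to a function whose frequencies lie near the sphere $|\xi|=\sqrt\kappa$. Along lines in the direction of $y$, the function $u^2$ is therefore nonnegative and almost band-limited. For a suitable vector field, the two critical terms of the Rellich identity are essentially the first and second derivatives of $u^2$ along these lines, and \eqref{bern} estimates both without loss.

We now state the hypotheses. The matrix $A=[a_{ij}]$ is real, symmetric, locally Lipschitz and uniformly elliptic in $\Om$, and $V$ is real and locally bounded. Solutions are weak solutions in $W^{1,2}_{loc}(\Om)$. We write
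\[
r=|x|,\qquad \hat x=x/r,\qquad \p_r=\sa\hat x,\nabla\da,\qquad \mu(x)=\sa A(x)\hat x,\hat x\da .
\]
We denote by $|B|$ the operator norm of $B=A-I_n$, and set $|\nabla B|=\sup_{|e|=1}|\p_eB|$. Let $\ve,\omega,\nu:[1,\infty)\to[0,\infty)$ be bounded and non-increasing, with $\omega\le\ve$. We assume that, for almost every $x$ outside some ball,
\begin{equation}\label{hyp}
|B|+r|\nabla B|\le\ve(r),\qquad r|\p_r\mu|\le\omega(r),\qquad r|V|\le\sqrt\kappa\,\nu(r).
\end{equation}
Since $\p_r\mu=\sa(\p_rB)\hat x,\hat x\da$, the choice $\omega=\ve$ is always allowed. Define
\begin{equation}\label{gamma}
\gamma=\frac{\omega+2\nu}{\pi},\qquad \vt=\ve(\ve+\gamma)+(\gamma-1)_+,\qquad
\Psi(x)=|x|^{-\frac{n-1}2}\exp\Big(-\frac12\int_1^{|x|}\gamma(t)\frac{dt}t\Big).
\end{equation}
Our main result says that the single function $\Psi$ decides the question.

\begin{thrm}\label{T:main}
Suppose that $\int_1^\infty\vt(t)\frac{dt}{t}<\infty$, and let $0<p<\infty$.
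\begin{itemize}
\item[(i)] If $\Psi\notin L^p(\Om)$ and \eqref{hyp} holds, then every solution $u\in L^p(\Om)$ of \eqref{eq} vanishes identically.
\item[(ii)] If $\Psi\in L^p(\Om)$, then there exist $A$ and $V$ satisfying \eqref{hyp} for which \eqref{eq} has a nontrivial solution in $L^p(\Om)$.
\end{itemize}
\end{thrm}

For the equation of \cite{BG2} we obtain the following answer. Under \eqref{power} the loss of the endpoint comes from the proof, but it becomes real at a precise logarithmic rate.

\begin{cor}\label{C:log}
Let $V=0$.
\begin{itemize}
\item[(i)] Suppose that $|B|+r|\nabla B|\le c/\log r$ for large $r$, where $c\le\pi\frac{n-1}{n}$. (This holds under \eqref{power}.) Then \eqref{eq} has no nontrivial solution in $L^p(\Om)$ for $0<p\le\frac{2n}{n-1}$. For every $c>\pi\frac{n-1}n$ this statement fails at $p=\frac{2n}{n-1}$.
\item[(ii)] For $0<p<\frac{2n}{n-1}$ it suffices that $|B|+r|\nabla B|\to0$, with no rate.
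\end{itemize}
\end{cor}

For potentials of Coulomb size, the critical exponent itself moves.

\begin{cor}\label{C:kato}
Let $M\ge0$ and $p_M=2n\big/\big(n-1+\frac{2M}{\pi\sqrt\kappa}\big)$.
\begin{itemize}
\item[(i)] Suppose that \eqref{power} holds, that $|V|\le Mr^{-1}+Cr^{-1-\alpha}$, and that $\kappa\ge4M^2/\pi^2$. Then \eqref{eq} has no nontrivial solution in $L^p(\Om)$ for $0<p\le p_M$.
\item[(ii)] Suppose that $|B|+r|\nabla B|\to0$, that $\limsup r|V|\le M$, and that $\kappa>4M^2/\pi^2$. Then \eqref{eq} has no nontrivial solution in $L^p(\Om)$ for $0<p<p_M$. In particular it has none in $L^2(\Om)$.
\item[(iii)] For every $\kappa>0$ there is a potential with $|V|\le M/r$ such that $-\Delta u+Vu=\kappa u$ has a nontrivial solution lying in $L^p(\Om)$ for all $p>p_M$. This includes $p=2$ if $\kappa<4M^2/\pi^2$.
\end{itemize}
\end{cor}

The uniqueness statements above all follow from a lower bound on annuli.

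\begin{thrm}\label{T:growth}
There exist $\ve_0,C_0>0$, depending only on $n$, with the following property. Assume \eqref{hyp}, with $\lim_{r\to\infty}\ve(r)<\ve_0$ and $\lim_{r\to\infty}\gamma(r)\le1$. For every solution $u\not\equiv0$ of \eqref{eq} there is $c>0$ such that, for all large $R$,
\begin{equation}\label{growth}
\int_{R<|x|<2R}|u|^2\,dx\ \ge\ c\,R\,\exp\Big(-\int_1^R\big(\gamma(t)+C_0\vt(t)\big)\frac{dt}t\Big).
\end{equation}
\end{thrm}

In particular, \eqref{rellich} holds whenever $\int_1^\infty(\ve+\nu)\frac{dt}t<\infty$.

The paper is organized as follows. In Section \ref{S:key} we state two weighted estimates, Theorems \ref{T:order} and \ref{T:weight}, and the existence of extremal coefficients, Proposition \ref{P:ex}. From these we deduce all the results above. The two estimates are proved in Section \ref{S:proofs}, and the extremal coefficients are built in Section \ref{S:ex}. Section \ref{S:app} is an appendix containing the standard tools that we use.

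\section{Two key weighted estimates}\label{S:key}

We begin with some reductions in the proof of Theorem \ref{T:growth}. Since $A$ and $V$ are real, we may assume that $u$ is real. Extend $\ve,\omega,\nu$ to $(0,1)$ by their values at $1$. If $k$ is bounded and $\lambda>0$, then
\begin{equation}\label{shift}
\int_1^Rk(\lambda t)\frac{dt}t=\int_1^Rk(t)\frac{dt}t+O(1)\qquad\text{as }R\to\infty .
\end{equation}
Passing to $u(x/\sqrt\kappa)$, we may therefore assume that $\kappa=1$; the radius of the excluded ball plays no role. Next, replace each $k\in\{\ve,\omega,\nu\}$ by
\[
\tilde k(r)=\frac1{\log2}\int_{r/2}^rk(t)\frac{dt}t .
\]
This function is non-increasing and locally Lipschitz. It satisfies $k(r)\le\tilde k(r)\le k(r/2)$ and $r\tilde k'(r)\to0$. The replacement preserves \eqref{hyp}, and by \eqref{shift} it affects only the constant $c$ in \eqref{growth}. We may thus assume that $\kappa=1$ and that, for some $R_*\ge1$, the equation and \eqref{hyp} hold for $r\ge R_*$, together with
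\begin{equation}\label{norm}
\ve\le\ve_0\le\tfrac1{10},\qquad\gamma\le\tfrac43,\qquad r\big(|\ve'|+|\omega'|+|\nu'|\big)\le1 .
\end{equation}
In particular $\nu\le2\pi/3$ and $\vt\le1$ for $r\ge R_*$. These normalizations are in force in Theorems \ref{T:order} and \ref{T:weight} and throughout Section \ref{S:proofs}. We write
\[
E=u^2+|\nabla u|^2 .
\]

The first key result says that a nontrivial solution has a finite order of decay. Statements of this type are classical. We need one in which the order depends only on $n$.

\begin{thrm}\label{T:order}
There exist $N,\ve_1>0$, depending only on $n$, such that if $\ve_0\le\ve_1$ and $u\not\equiv0$, then
\[
\int_{r>R_*}r^NE\,dx=\infty .
\]
\end{thrm}

The second key result contains the sharp constant. It involves the following weights.

\begin{dfn}\label{D:weight}
A locally Lipschitz function $d$ on $[R_*,\infty)$ is \emph{admissible} if
\[
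r^{-1/8}\le d\le N+2,\qquad r|d'|\le2(N+2).
\]
Given such a function, we set $\Gamma=\gamma+C_0\vt+d$, and we denote by $g=g(r)$ any positive solution of $rg'=(\Gamma-1)g$.
\end{dfn}

\begin{thrm}\label{T:weight}
There exist $\ve_0\in(0,\ve_1]$ and $C_0,C>0$, depending only on $n$, and $R_0\ge R_*$, depending only on $n$ and $R_*$, such that for every solution $u$, every admissible $d$ and every $R\ge3R_0$,
\begin{equation}\label{weight}
\int_{3R_0<r<\frac{5R}4}d\,gE\,dx\ \le\ C\int_{R_0<r<3R_0}gE\,dx+C\int_{\frac{5R}4<r<\frac{7R}4}gE\,dx .
\end{equation}
\end{thrm}

Combining a weighted virial estimate with unique continuation at infinity is a familiar scheme, see \cite{Ka,FHHH}. Here we use a weight that grows fast on a long initial interval, and at the critical rate afterwards.

\begin{proof}[Proof of Theorem \ref{T:growth}]
For $R_2>3R_0$ take
\[
d(r)=r^{-1/8}+(N+1)\min\{1,(2-r/R_2)_+\},\qquad g(r)=\frac1r\exp\Big(\int_{R_0}^r\Gamma(t)\frac{dt}t\Big).
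\]
The function $d$ is admissible. On $[R_0,R_2]$ neither $d$ nor $g$ depends on $R_2$, and there we have $d\ge1$ and $g\ge R_0^{-N-1}r^N$. By Theorem \ref{T:order} we can fix $R_2$ so large that
\[
\int_{3R_0<r<R_2}d\,gE\ \ge\ 1+C\int_{R_0<r<3R_0}gE ,
\]
where $C$ is the constant in \eqref{weight}. For every $R\ge R_2$, Theorem \ref{T:weight} now gives
\[
1\le C\int_{\frac{5R}4<r<\frac{7R}4}gE .
\]
Since $\int_{R_0}^\infty d(t)\frac{dt}t<\infty$ and $\gamma,\vt$ are bounded, on this annulus we have
\[
g\le \frac{C'}{R}\exp\Big(\int_1^R(\gamma+C_0\vt)\frac{dt}t\Big),
\]
with $C'$ independent of $R$. The Caccioppoli inequality \eqref{cacc} then yields \eqref{growth}.
\end{proof}

All the optimality statements come from the next proposition, which needs no smallness or integrability assumption.

\begin{prop}\label{P:ex}
Let $\kappa>0$, and let $\omega,\nu\ge0$ be bounded and non-increasing. There exist radial coefficients $A=a(r)I_n$ and $V$ such that $|B|+r|\nabla B|\le\omega(r)$ for large $r$, $r|V|\le\sqrt\kappa\,\nu(r)$, and \eqref{eq} has a solution $u\not\equiv0$ with $|u|\le C\Psi$ in $\Om$. If $\omega=0$, then $A=I_n$.
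\end{prop}

\begin{proof}[Proof of Theorem \ref{T:main}]
Part (ii) follows from Proposition \ref{P:ex}, because $\omega\le\ve$. To prove (i), suppose that $\Psi\notin L^p(\Om)$ and that $u\not\equiv0$ is a solution which is $p$-integrable near infinity.

We may assume that $p\ge2$. Indeed, if $p<2$, then $u$ is bounded near infinity by \eqref{moser}, and hence square integrable there. Moreover $\Psi\notin L^2(\Om)$, because $\int_1^\infty(\gamma-1)_+\frac{dt}t<\infty$ implies $\Psi^2\ge cr^{-n}$.

Since $\vt$ is non-increasing, the hypothesis forces $\vt\to0$. Thus $\ve\to0$ and $\lim\gamma\le1$, so Theorem \ref{T:growth} applies. It shows that, for large $R$, the mean of $|u|^2$ over $\{R<r<2R\}$ is at least a fixed multiple of the supremum of $\Psi^2$ on that annulus. By H\"older's inequality,
\[
\int_{R<r<2R}|u|^p\ \ge\ c\int_{R<r<2R}\Psi^p .
\]
Summing over large dyadic $R$ gives $\Psi\in L^p(\Om)$, a contradiction.
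\end{proof}

\begin{proof}[Proof of Corollaries \ref{C:log} and \ref{C:kato}]
For Corollary \ref{C:log}(i), take $\nu=0$ and $\ve=\omega=c/\log\max\{r,2\}$. For large $r$ we have $\vt=O((\log r)^{-2})$, so Theorem \ref{T:main} applies, and $\Psi$ is comparable to $r^{-\frac{n-1}2}(\log r)^{-\frac{c}{2\pi}}$. This function is not in $L^p$ for $p<\frac{2n}{n-1}$. For $p=\frac{2n}{n-1}$ it is in $L^p$ exactly when $\frac{pc}{2\pi}>1$, that is, when $c>\pi\frac{n-1}n$.

For Corollary \ref{C:kato}(i), take $\ve=\omega=Cr^{-\alpha}$ and $\nu=\kappa^{-1/2}(M+Cr^{-\alpha})$. Then $\vt=O(r^{-\alpha})$ and $\Psi$ is comparable to $r^{-n/p_M}$, so Theorem \ref{T:main} applies again. Part (iii) is Proposition \ref{P:ex} with $\omega=0$ and $\nu=M/\sqrt\kappa$.

Finally, suppose that Theorem \ref{T:growth} applies and that $\gamma+C_0\vt\to\gamma_*<1$. If $u\not\equiv0$ and $p\ge2$, then \eqref{growth} and H\"older's inequality give
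\[
\int_{R<r<2R}|u|^p\ge R^{\,n-\frac p2(n-1+\gamma_*)-o(1)} .
\]
Reducing the case $p<2$ to $p=2$ as before, we conclude that
\begin{equation}\label{limit}
u\notin L^p(\Om)\qquad\text{for }\ 0<p<\frac{2n}{n-1+\gamma_*}.
\end{equation}
Under the hypotheses of Corollary \ref{C:kato}(ii) we can choose $\ve=\omega\to0$ and $\nu\to M/\sqrt\kappa$. Then $\gamma_*=\frac{2M}{\pi\sqrt\kappa}<1$, and \eqref{limit} is the assertion. Taking $M=0$ gives Corollary \ref{C:log}(ii).
\end{proof}

\begin{rmrk}
Let $V=0$, and suppose only that $\limsup(|B|+r|\nabla B|)\le\beta$, with $\beta>0$ small in terms of $n$. By \eqref{limit} there is no nontrivial $L^p$ solution for $p<2n/(n-1+\beta/\pi+2C_0\beta^2)$. By Proposition \ref{P:ex} there may be one for every $p>2n/(n-1+\beta/\pi)$. In this regime we obtain the threshold only up to $O(\beta^2)$. We do not determine it when $\lim\gamma>1$, where it lies below $2$.
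\end{rmrk}

\section{Proof of the weighted estimates}\label{S:proofs}

In this section the constants $c,C$, and those implicit in $O(\cdot)$, depend only on $n$ unless we say otherwise.

\begin{proof}[Proof of Theorem \ref{T:order}]
We prove a Carleman estimate, using the vector field $Z=Ax/\mu$ employed in \cite{GL,BG2}. Write $v_Z=Zv/r$. Let $\ell\ge1$ be a constant to be fixed in terms of $n$, and let $R_1=\max\{R_*,\ell\}$. For $\tau\ge3R_1$ and $r\ge R_1$ put
\[
\psi(r)=\max\Big\{\frac\ell r,\ \min\Big\{\Big(\frac\tau r\Big)^{1/2},\Big(\frac\tau r\Big)^{5/4}\Big\}\Big\},\qquad\phi(r)=\int_{R_1}^r\psi(t)\,dt .
\]
We have $r\psi\ge\ell$, with equality for large $r$. For $r<\tau$ we have $r\psi'=-\psi/2$. For $r>\tau$ we have $\psi\le1$ and $-\frac54\psi\le r\psi'\le0$. In both cases
\begin{equation}\label{convex}
\tfrac32(1+\psi^2)+2r\psi\psi'\ge\tfrac14(1+\psi^2).
\end{equation}

Let $f\in W^{2,2}(\Rn)$ be real, with compact support in $\{r>R_1\}$. Set
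\[
Lf=\D(A\nabla f)+f-Vf,\qquad v=e^\phi f,\qquad q=1+\mu\psi^2 .
\]
A direct computation gives
\begin{equation}\label{conj}
\D(A\nabla v)+qv=e^\phi Lf+2\mu\psi v_Z+\big(V+\D(A\nabla\phi)\big)v,
\end{equation}
and $|V+\D(A\nabla\phi)|\le C(1+\psi)/r$. We apply Proposition \ref{P:rellich} with $X=hZ$, where $h=r^{\frac32-n}$. By Lemma \ref{L:Z},
\begin{gather*}
\D X=\big(\tfrac32+O(\ve)\big)h,\qquad Xa_{ij}=O(\ve)h,\\
2a_{ij}\,\p_iX_k\,\p_kv\,\p_jv=(2+O(\ve))h|\nabla v|^2+(3-2n)h\mu v_Z^2,\\
\D(qX)=h\big[\tfrac32(1+\psi^2)+2r\psi\psi'+O(\ve)(1+\psi^2)\big].
\end{gather*}
If $\ve_1$ is small, these formulas and \eqref{convex} show that the right-hand side of \eqref{id} is at least
\[
\int h\big[\tfrac15(1+\psi^2)v^2-Cv_Z^2\big].
\]
By \eqref{conj}, the bound $4\mu r\psi\ge2\ell$ and the Cauchy--Schwarz inequality, the left-hand side of \eqref{id} is at most
\[
\int h\big[r^2e^{2\phi}|Lf|^2+(C-2\ell)v_Z^2+\tfrac1{10}(1+\psi^2)v^2\big].
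\]
The constants do not depend on $\ell$ or $\tau$. Fixing $\ell=\ell(n)$ large, we obtain
\begin{equation}\label{carleman}
\int he^{2\phi}f^2\le10\int hr^2e^{2\phi}|Lf|^2 .
\end{equation}

Let $N=2\ell$, and suppose that $\int_{r>R_*}r^NE<\infty$. In \eqref{carleman} take $f=\chi(r)u$, where $\chi\in C_0^\infty(R_1,2R)$ equals $1$ on $[2R_1,R]$ and $r|\chi'|+r^2|\chi''|\le C$. Then $Lf=0$ for $2R_1<r<R$, and $r^2|Lf|^2\le CE$ elsewhere. For fixed $\tau$ we have $he^{2\phi}\le C_\tau r^N$, so the contribution of $\{R<r<2R\}$ tends to $0$ as $R\to\infty$. Since $\phi$ is increasing, it follows that
\[
e^{2\phi(3R_1)}\int_{r>3R_1}hu^2\le Ce^{2\phi(2R_1)}\int_{R_1<r<2R_1}E .
\]
As $\tau\to\infty$ we have $\phi(3R_1)-\phi(2R_1)\to\infty$. Hence $u=0$ for $r>3R_1$, and $u\equiv0$ by unique continuation.
\end{proof}

We turn to Theorem \ref{T:weight}, beginning with the inequality \eqref{bern}. The proof studies the first variation at an extremal polynomial, a classical method for polynomial inequalities (see for instance \cite{Bo}). Its last step is Fej\'er's bound for the values of a nonnegative trigonometric polynomial.

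\begin{lemma}\label{L:bern}
Every nonnegative trigonometric polynomial $T$ of degree at most $m$ satisfies \eqref{bern}. Equality holds for $T(x)=1+\cos mx$.
\end{lemma}

\begin{proof}
We may assume that $m\ge1$. All integrals are over $[0,2\pi]$. The polynomials $T\ge0$ of degree at most $m$ with $\int T=1$ form a compact set. Let $\Lambda>0$ be the maximum of $\int|T'|$ on this set, and let $T$ be a maximizer. It is not constant, and after a translation we may assume that $T(0)=\max T$. Since $T'(0)=0$, the functions
\[
S(x)=T'(x)\cot\frac x2,\qquad P(x)=\frac{T(0)-T(x)}{1-\cos x}
\]
are real trigonometric polynomials, of degrees at most $m$ and $m-1$ respectively. Moreover $P\ge0$ and $P\not\equiv0$. Taylor's formula and an integration by parts give
\begin{equation}\label{SP}
S(0)=2T''(0)=-2P(0),\qquad\int S=-\int P .
\end{equation}

Since $T\ge0$, we have $(T')^2\le2\|T''\|_\infty T$. Together with $T(0)>0$, this shows that $S^2\le4HT$ for some constant $H>0$. Hence $T+tS+Ht^2\ge0$ for all $t\in\R$. By the definition of $\Lambda$, the function
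\[
t\longmapsto\Lambda\int(T+tS+Ht^2)-\int|T'+tS'|
\]
is nonnegative and vanishes at $t=0$. It is differentiable there, because $T'\neq0$ almost everywhere. Therefore
\begin{equation}\label{EL}
\Lambda\int S=\int\sgn(T')\,S' .
\end{equation}
Let $0=x_0<x_1<\dots<x_k=2\pi$ be the zeros of $T'$ in $[0,2\pi]$. We have $S(x_j)=0$ for $0<j<k$. Also $T'<0$ on $(x_0,x_1)$ and $T'>0$ on $(x_{k-1},x_k)$. Thus the right-hand side of \eqref{EL} equals $2S(0)$, and \eqref{SP} gives
\[
\Lambda\int P=4P(0)\le4\sum_{j=0}^{m-1}P\Big(\frac{2\pi j}m\Big)=\frac{2m}\pi\int P .
\]
The last equality holds because $P$ has degree less than $m$. Hence $\Lambda\le2m/\pi$. For $T=1+\cos mx$ both sides of \eqref{bern} equal $4m$.
\end{proof}

\begin{lemma}\label{L:band}
Let $f\in L^2(\Rn)$ be real, with $\hat f$ supported in $\{|\xi|\le\sigma\}$. Then
\[
\|\p_1(f^2)\|_{L^1}\le\frac{4\sigma}\pi\|f\|_{L^2}^2,\qquad\|\p_1^2(f^2)\|_{L^1}\le\frac{8\sigma^2}\pi\|f\|_{L^2}^2 .
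\]
\end{lemma}

\begin{proof}
On almost every line parallel to the $x_1$-axis, $f$ is an $L^2$ function with spectrum in $[-\sigma,\sigma]$. By Fubini's theorem it suffices to treat one variable. The function $F=f^2$ and all its derivatives are integrable, and $\hat F$ is supported in $[-2\sigma,2\sigma]$. For $\lambda>0$, the periodization $F_\lambda=\sum_{j\in\mathbb Z}F(\cdot+2j\lambda)$ is therefore a nonnegative trigonometric polynomial of period $2\lambda$, with frequencies in $[-2\sigma,2\sigma]$. After rescaling we apply Lemma \ref{L:bern}, together with the classical Bernstein inequality $\int|T''|\le m\int|T'|$ for polynomials of degree at most $m$ (see \cite[Chapter X]{Zy}). For $k=1,2$ we get
\[
\int_{|x|<\lambda}|F^{(k)}|-\int_{|x|>\lambda}|F^{(k)}|\le\int_{-\lambda}^\lambda|F_\lambda^{(k)}|\le\frac2\pi(2\sigma)^k\int_\R F .
\]
Now let $\lambda\to\infty$.
\end{proof}

We next identify the expression to which Lemma \ref{L:band} will be applied. For $|x|\ge R_*$ and $U=(z,w)\in\R\times\Rn$, write $w_r=\sa w,\hat x\da$ and $w^\perp=w-w_r\hat x$, and set
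\begin{equation}\label{Q}
Q_x(U)=2|w^\perp|^2+2\Gamma w_r^2-\frac\omega2|z^2-w_r^2|-2\nu|zw_r|-K\ve|w||w^\perp|-K\ve(\ve+\Gamma)|U|^2 .
\end{equation}
Here $\ve,\omega,\nu,\Gamma$ are evaluated at $|x|$. The constants will be chosen in the order $K$, $C_0$, $\ve_0$, each in terms of $n$. By \eqref{norm} and Definition \ref{D:weight}, the quantity $\Gamma+r|\Gamma'|$ is bounded in terms of $n$ and $C_0$.

\begin{lemma}\label{L:virial}
There exists $K=K(n)$, independent of $C_0$, with the following property. Let $\chi$ be Lipschitz with compact support in $(R_*,\infty)$ and $0\le\chi\le1$, and set $W=\chi(r)g(r)\sqrt\mu$. Then, with $C=C(n,C_0)$,
\begin{equation}\label{virial}
\int W\,Q_x(u,\nabla u)\,dx\le C\int_{r\in\supp\chi}\big(r|\chi'|+r^{-1}\big)gE\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Write $u_r=\p_ru$, $\nabla^\perp u=\nabla u-u_r\hat x$, $b=r\p_r\mu$ and $\mathcal L=\sa A\nabla u,\nabla u\da-u^2$. Proposition \ref{P:rellich}, with $v=u$, $q=1$ and $X=Wx$, gives
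\[
\int\Big[2W\sa A\nabla u,\nabla u\da+2ru_r\sa A\nabla W,\nabla u\da-W\sa r(\p_rA)\nabla u,\nabla u\da-(nW+r\p_rW)\mathcal L+2WrVuu_r\Big]=0 .
\]
We insert
\[
\nabla W=W\Big(\frac{\Gamma-1}r\hat x+\frac{\nabla\mu}{2\mu}\Big)+\chi'g\sqrt\mu\,\hat x
\]
and obtain
\begin{equation}\label{WI}
\int W\mathcal I\le\int(n-1+\Gamma)W\mathcal L+C\int r|\chi'|gE,
\end{equation}
where
\[
\mathcal I=2\sa A\nabla u,\nabla^\perp u\da+2\Gamma u_r\sa A\nabla u,\hat x\da+\frac r\mu u_r\sa A\nabla\mu,\nabla u\da-\sa r(\p_rA)\nabla u,\nabla u\da-\frac b{2\mu}\mathcal L+2rVuu_r .
\]
By \eqref{hyp} and Lemma \ref{L:Z}, the first five terms of $\mathcal I$ are respectively
\[
2|\nabla^\perp u|^2,\qquad2\Gamma u_r^2,\qquad bu_r^2,\qquad-bu_r^2,\qquad\frac b2(u^2-u_r^2),
\]
up to errors $O\big(\ve|\nabla u||\nabla^\perp u|+\ve(\ve+\Gamma)E\big)$ whose constants do not depend on $C_0$. The third and fourth terms cancel, which is the purpose of the factor $\sqrt\mu$ in $W$. Since $|b|\le\omega$ and $r|V|\le\nu$, we have $\mathcal I\ge Q_x(u,\nabla u)$ for a suitable $K$.

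It remains to estimate the first integral on the right of \eqref{WI}. The function $Y=(n-1+\Gamma)W$ is Lipschitz with compact support, and $|\nabla Y|\le C(|\chi'|+r^{-1})g$. Testing \eqref{eq} with $Yu$ gives
\[
\int Y\mathcal L=-\int u\sa A\nabla u,\nabla Y\da-\int YVu^2 ,
\]
which is bounded by the right-hand side of \eqref{virial}.
\end{proof}

In general $Q_x$ takes both signs. The next lemma shows that its integral is nevertheless almost positive on functions with the frequencies of a solution.

\begin{lemma}\label{L:pos}
The constants $C_0$ and $\ve_0$ can be chosen so that the following holds. Let $|y|\ge R_*$ and $0<\delta\le\frac12$, and let $f\in L^2(\Rn)$ be real, with $\hat f$ supported in
\[
\Sigma=\big\{\xi\in\Rn\mid|\sa A(y)\xi,\xi\da-1|\le\delta\big\}.
\]
Then
\[
\mathcal Q:=\int_{\Rn}Q_y\big(f(x),\nabla f(x)\big)\,dx\ \ge\ \big(c\,d(|y|)-C\delta\big)\|f\|_{H^1}^2 .
\]
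\end{lemma}

\begin{proof}
All radial functions are evaluated at $|y|$. After a rotation we may assume that $\hat y=e_1$, and we normalize $\|f\|_{L^2}=1$. Put $\eta=\delta+2\ve$ and $\sigma^2=1+\eta\le2$. On $\Sigma$ we have $|\xi|^2\le2$, and hence $||\xi|^2-1|\le\eta$. Thus $1\le\|f\|_{H^1}^2\le3$, and the numbers
\[
s=\|\p_1f\|_{L^2}^2,\qquad t=\sum_{j\ge2}\|\p_jf\|_{L^2}^2
\]
satisfy $|s+t-1|\le\eta$. By Lemma \ref{L:band} and the Cauchy--Schwarz inequality,
\begin{equation}\label{first}
\|2f\p_1f\|_{L^1}\le\min\Big\{\frac{4\sigma}\pi,2\sqrt s\Big\}.
\end{equation}
On $\Sigma$ we also have $|1-\xi_1^2|\le\eta+\sigma|\xi^\perp|$, so that $\|f+\p_1^2f\|_{L^2}\le\eta+\sigma\sqrt t$. The identity
\[
f^2-(\p_1f)^2=f(f+\p_1^2f)-\tfrac12\p_1^2(f^2)
\]
and Lemma \ref{L:band} then give
\begin{equation}\label{second}
\|f^2-(\p_1f)^2\|_{L^1}\le\frac{4\sigma^2}\pi+\eta+\sigma\sqrt t .
\end{equation}
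We insert \eqref{first} and \eqref{second} in \eqref{Q}, and use $\omega\le\ve$ and $(\omega+\nu)\eta\le C(\ve\Gamma+\delta)$. This yields
\begin{equation}\label{Qlow}
\mathcal Q\ge2t+2\Gamma s-\frac{2\omega}\pi-\nu\min\Big\{\frac4\pi,2\sqrt s\Big\}-C_1\big(\ve\sqrt t+\ve(\ve+\Gamma)+\delta\big).
\end{equation}
The constant $C_1$, like $C_2$ and $C_3$ below, depends only on $K$.

\smallskip
\noindent\underline{Case 1: $s\ge1/9$.} We have $\frac{2\omega}\pi+\frac{4\nu}\pi=2\gamma$, and
\[
2t+2\Gamma s-2\gamma=2(1-\gamma)t+2\gamma(s+t-1)+2(\Gamma-\gamma)s\ge2(1-\gamma)t-2\gamma\eta+\tfrac29(\Gamma-\gamma).
\]
We claim that
\[
2(1-\gamma)t-C_1\ve\sqrt t\ge-C_2\vt .
\]
If $\gamma\le\frac12$, the left-hand side is at least $t-C_1\ve\sqrt t\ge-C_1^2\ve^2/4$. If $\gamma>\frac12$, it is at least $-4(\gamma-1)_+-4C_1\ve\gamma$, because $t\le2$. This proves the claim.

We require $C_1\ve_0\le\frac19$, so that $C_1\ve\Gamma\le C_1\ve\gamma+\frac19(\Gamma-\gamma)$. Since $\Gamma-\gamma=C_0\vt+d$, we deduce from \eqref{Qlow} that
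\[
\mathcal Q\ge\tfrac19(C_0\vt+d)-C_3(\vt+\delta).
\]
We now fix $C_0=9C_3$ and obtain $\mathcal Q\ge\frac19d-C_3\delta$.

\smallskip
\noindent\underline{Case 2: $s<1/9$.} Here $2t\ge\frac{16}9-2\eta$ and $2\nu\sqrt s\le\frac{4\pi}9<\frac{13}9$. With $C_0$ fixed, $\Gamma$ is bounded in terms of $n$. Hence \eqref{Qlow} gives $\mathcal Q\ge\frac13-C\ve_0-C\delta$. If $\ve_0\le\ve_1$ is small enough, then
\[
\mathcal Q\ge\frac14-C\delta\ge\frac{d}{4(N+2)}-C\delta .\qedhere
\]
\end{proof}

From now on $K$, $C_0$ and $\ve_0$ are fixed. We transfer Lemma \ref{L:pos} to the solution, on the balls $D(y)=\{x\mid|x-y|<|y|^{1/2}\}$.

\begin{lemma}\label{L:local}
Let $\rho=|y|\ge\max\{2R_*,16\}$. Let $\zeta\in C_0^\infty(D(y))$ satisfy $0\le\zeta\le1$ and $|\nabla\zeta|\le C\rho^{-1/2}$. Then
\[
\int\zeta^2Q_x(u,\nabla u)\,dx\ \ge\ c\,d(\rho)\int\zeta^2E\,dx-C\rho^{-1/4}\int_{D(y)}E\,dx .
\]
\end{lemma}

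\begin{proof}
Let $\mathcal E=\int_{D(y)}E$ and $\delta=\rho^{-1/4}$. By \eqref{eq}, the function $v=\zeta u$ satisfies in $\Rn$
\[
\D(A(y)\nabla v)+v=\D\big((A(y)-A)\nabla v+uA\nabla\zeta\big)+\sa A\nabla u,\nabla\zeta\da+Vv .
\]
On $D(y)$ we have $|A-A(y)|+|\nabla\zeta|+|V|\le C\delta^2$. The right-hand side therefore has $H^{-1}$ norm at most $C\delta^2\mathcal E^{1/2}$. Define $f$ by $\hat f=\mathbf 1_\Sigma\hat v$. It is real, because $\Sigma=-\Sigma$. Outside $\Sigma$ we have $|\sa A(y)\xi,\xi\da-1|\ge c\delta(1+|\xi|^2)$, and so Plancherel's theorem gives $\|v-f\|_{H^1}\le C\delta\mathcal E^{1/2}$. Consequently $U=(\zeta u,\zeta\nabla u)$ and $U'=(f,\nabla f)$ satisfy
\begin{equation}\label{UU}
\|U-U'\|_{L^2}\le C\delta\mathcal E^{1/2},\qquad\|U\|_{L^2}+\|U'\|_{L^2}\le C\mathcal E^{1/2}.
\end{equation}
On $D(y)$ each of $\hat x,\ve,\omega,\nu,\Gamma$ varies by at most $C\delta^2$. From \eqref{Q} we thus have the pointwise bounds
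\[
|Q_x(U)-Q_y(U)|\le C\delta^2|U|^2\ \text{ in }D(y),\qquad|Q_y(U)-Q_y(U')|\le C|U-U'|(|U|+|U'|)\ \text{ in }\Rn .
\]
Since $\zeta^2Q_x(u,\nabla u)=Q_x(U)$, these bounds, \eqref{UU} and Lemma \ref{L:pos} give
\[
\int\zeta^2Q_x(u,\nabla u)\ge\int_{\Rn}Q_y(U')-C\delta\mathcal E\ge c\,d(\rho)\|U'\|_{L^2}^2-C\delta\mathcal E\ge c\,d(\rho)\|U\|_{L^2}^2-C\delta\mathcal E .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:weight}]
Let $R_0\ge2R_*$ be large. Choose a Lipschitz function $\chi$ supported in $[2R_0,\frac{3R}2]$ and equal to $1$ on $[3R_0,\frac{5R}4]$, with $0\le\chi\le1$ and $r|\chi'|\le C$. Let $W=\chi g\sqrt\mu$, and let $\zeta_j$, $y_j$ be given by Lemma \ref{L:part}. We consider only those $j$ for which $D(y_j)$ meets the support of $W$. These balls lie in $\{R_0<r<\frac{7R}4\}$.

We have $|Q_x(u,\nabla u)|\le CE$ and $|\nabla W|+|\nabla(d\,W)|\le Cg/r$. Moreover, $g$ is comparable to $g(|y_j|)$ on $D(y_j)$. Hence $W$ and $d\,W$ differ on $D(y_j)$ from their values at $y_j$ by at most $Cr^{-1/2}g$. Multiplying the inequality of Lemma \ref{L:local} by $W(y_j)\ge0$, we find
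\[
\int W\zeta_j^2\,Q_x(u,\nabla u)\ge c\int d\,W\zeta_j^2E-C\int_{D(y_j)}r^{-1/4}gE .
\]
We sum over $j$, using $\sum\zeta_j^2=1$ and the bounded overlap of the balls. Together with Lemma \ref{L:virial}, this gives
\[
c\int d\,WE\le C\int_{R_0<r<\frac{7R}4}\big(r|\chi'|+r^{-1/4}\big)gE .
\]
In the region $\{3R_0<r<\frac{5R}4\}$ we have $W\ge g/2$, $\chi'=0$ and $r^{-1/4}\le R_0^{-1/8}d$. If $R_0$ is large in terms of $n$, the contribution of this region to the right-hand side is absorbed by the left-hand side. What remains is \eqref{weight}.
\end{proof}

\section{The extremal coefficients}\label{S:ex}

The construction is of Wigner--von Neumann type. The square-wave potential is the one-dimensional extremal profile, which goes back to \cite{AE}; we pair it with a triangular wave in the leading coefficient. The asymptotic integration follows the method of Levinson and of Harris and Lutz \cite{HaL}. In this section the constants may depend on $\omega$ and $\nu$.

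\begin{proof}[Proof of Proposition \ref{P:ex}]
We construct the coefficients and the solution on $\Rn\setminus\{0\}$. By a dilation and \eqref{shift}, it then suffices to treat $\kappa=1$. For $r\ge1$ put
\[
\omega_1(r)=\Big(\frac1{\log2}\int_r^{2r}\omega(t)\frac{dt}t-r^{-1/2}\Big)_+,\qquad\nu_1(r)=\frac1{\log2}\int_r^{2r}\nu(t)\frac{dt}t,\qquad\gamma_1=\frac{\omega_1+2\nu_1}\pi .
\]
These functions are bounded and Lipschitz, with derivatives $O(1/r)$. Since $\gamma_1(r)\ge\gamma(2r)-r^{-1/2}$, we have
\begin{equation}\label{G}
G(r):=\int_1^r\gamma_1(t)\frac{dt}t\ge\int_1^r\gamma(t)\frac{dt}t-C .
\end{equation}
The function $\Theta(r)=\int_0^r\sgn(\cos2t)\,dt$ is odd and $\pi$-periodic. For $r\ge r_0$, with $r_0$ large, define
\[
a(r)=1+\frac{\omega_1(r)}r\Theta(r),\qquad V(r)=-\frac{\nu_1(r)}r\sgn(\sin2r).
\]
For $r<r_0$ let $a=a(r_0)$ and $V=0$. Clearly $r|V|\le\nu$. For large $r$, on the set where $\omega_1>0$ we have
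\[
|a-1|+r|a'|\le\omega_1+C/r\le\omega-r^{-1/2}+C/r\le\omega .
\]
On the set where $\omega_1=0$, the left-hand side vanishes almost everywhere. The required bounds on the coefficients therefore hold.

The function $u=r^{-\frac{n-1}2}w(r)$ solves \eqref{eq} if and only if
\begin{equation}\label{ode}
-(aw')'+(V+V_0)w=w,\qquad V_0=\frac{(n-1)a'}{2r}+\frac{(n-1)(n-3)a}{4r^2}=O(r^{-2}).
\end{equation}
Write $w=y_1\sin r+y_2\cos r$ and $aw'=y_1\cos r-y_2\sin r$. Let $h=-\omega_1\Theta/r$, so that $a^{-1}-1=h+O(r^{-2})$. Then \eqref{ode} becomes
\[
y'=\left[\begin{pmatrix}(h+V)\sin r\cos r&V\cos^2r-h\sin^2r\\ h\cos^2r-V\sin^2r&-(h+V)\sin r\cos r\end{pmatrix}+O(r^{-2})\right]y .
\]
The periodic factors in the off-diagonal entries are odd, and so have mean zero. The means of $\Theta(r)\sin r\cos r$ and $\sgn(\sin2r)\sin r\cos r$ are $\frac1{2\pi}$ and $\frac1\pi$ respectively. Hence there are periodic Lipschitz matrix functions $P_1,P_2$ such that
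\[
y'=\Big[\frac{\gamma_1}{2r}\diag(-1,1)+\frac{\omega_1P_1'+\nu_1P_2'}r+O(r^{-2})\Big]y .
\]
For large $r$, the substitution $y=e^{-G/2}\big(I_2+r^{-1}(\omega_1P_1+\nu_1P_2)\big)z$ turns this system into
\[
z'=\diag(0,G')z+\mathcal Rz,\qquad\mathcal R=O(r^{-2}).
\]
A bounded solution of the integral equation
\[
z(r)=\binom10-\int_r^\infty\diag\big(1,e^{G(r)-G(t)}\big)\mathcal R(t)z(t)\,dt
\]
solves the last system and tends to $\binom10$ at infinity. Since $G$ is non-decreasing, the right-hand side is a contraction of $L^\infty(r_1,\infty)$ for large $r_1$, so such a solution exists. We obtain a solution $w\not\equiv0$ of \eqref{ode} with $|w|\le Ce^{-G/2}$ for $r\ge r_1$, and we extend it to $(0,\infty)$ by solving the linear equation \eqref{ode}. By \eqref{G}, $|u|\le C\Psi$ in $\Om$.
\end{proof}

\section{Appendix: Auxiliary material}\label{S:app}

We identify a vector field $X$ with the operator $Xv=\sa X,\nabla v\da$, and we sum over repeated indices. The Fourier transform is normalized so that $\p_j$ corresponds to multiplication by $i\xi_j$.

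We have used the following standard facts about solutions of \eqref{eq}. Since $A$ is locally Lipschitz, they belong to $W^{2,2}_{loc}(\Om)$. Since $\Om$ is connected, a solution that vanishes on a nonempty open set vanishes identically \cite{GL}. For large $R$ one has the Caccioppoli inequality
\begin{equation}\label{cacc}
\int_{\frac{5R}4<r<\frac{7R}4}|\nabla u|^2\le C\int_{R<r<2R}|u|^2 .
\end{equation}
For every $p>0$ and large $|y|$ one has the local bound
\begin{equation}\label{moser}
\sup_{|x-y|<1/2}|u|\le C\Big(\int_{|x-y|<1}|u|^p\Big)^{1/p},
\end{equation}
see \cite[Theorem 4.1]{HL}. The constants are independent of $R$ and $y$, because $V$ is bounded near infinity.

\begin{lemma}\label{L:Z}
Let $Z=Ax/\mu$. Under \eqref{hyp} and \eqref{norm}, almost everywhere in $\{r>R_*\}$ one has:
\begin{itemize}
\item[(i)] $|\mu-1|\le\ve$ and $r|\nabla\mu|\le2\ve$;
\item[(ii)] $Zr=r$, $|Z|\le2r$, and $\sa A\nabla r,\nabla v\da=\mu Zv/r$ for every function $v$;
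\item[(iii)] $\p_iZ_k=\delta_{ik}+O(\ve)$.
\end{itemize}
\end{lemma}

\begin{proof}
From $\mu=1+\sa B\hat x,\hat x\da$ we get $|\mu-1|\le|B|$ and $|\nabla\mu|\le|\nabla B|+2|B|/r$, which give (i). Part (ii) follows from the definitions of $Z$ and $\mu$. For (iii), differentiate $Z=\mu^{-1}(x+Bx)$ and use (i) and \eqref{hyp}.
\end{proof}

\begin{lemma}\label{L:part}
There exist points $y_j$ and functions $\zeta_j\in C_0^\infty(D(y_j))$ such that $0\le\zeta_j\le1$, $|\nabla\zeta_j|\le C|y_j|^{-1/2}$, and $\sum\zeta_j^2=1$ for $r\ge200$. No point lies in more than $C$ of the balls $D(y_j)$. Here $C=C(n)$.
\end{lemma}

\begin{proof}
Take a maximal family of pairwise disjoint balls with centers $|y_j|\ge100$ and radii $|y_j|^{1/2}/10$. If two balls $D(y)$ and $D(y')$ meet, their radii differ by at most $1$. By maximality, the balls with centers $y_j$ and radii $|y_j|^{1/2}/2$ therefore cover $\{r\ge100\}$. Comparing volumes shows that the $D(y_j)$ have bounded overlap. Choose $\theta_j\in C_0^\infty(D(y_j))$ equal to $1$ on the concentric ball of half the radius, with $0\le\theta_j\le1$ and $|\nabla\theta_j|\le C|y_j|^{-1/2}$. Let $0\le\theta\le1$ be a fixed smooth function that vanishes for $r\le150$ and equals $1$ for $r\ge200$. The functions $\zeta_j=\theta\,\theta_j\big(\sum_k\theta_k^2\big)^{-1/2}$ have the stated properties.
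\end{proof}

Finally, we record the identity of Rellich, Payne and Weinberger \cite{PW}, in a form without boundary terms.

\begin{prop}\label{P:rellich}
Let $v\in W^{2,2}_{loc}(\Om)$ be real, and let the function $q$ and the vector field $X$ be real and locally Lipschitz. If $v$ or $X$ has compact support in $\Om$, then
\begin{equation}\label{id}
\begin{split}
-2\int Xv\,\big(\D(A\nabla v)+qv\big)=\int\Big[&2a_{ij}\,\p_iX_k\,\p_kv\,\p_jv-(Xa_{ij})\p_iv\,\p_jv\\
&-(\D X)\sa A\nabla v,\nabla v\da+\D(qX)v^2\Big].
\end{split}
\end{equation}
\end{prop}

\begin{proof}
After one integration by parts, the left-hand side equals
\[
\int\big[2a_{ij}\,\p_iX_k\,\p_kv\,\p_jv+a_{ij}X(\p_iv\,\p_jv)-qX(v^2)\big].
\]
Since $\p_iv\,\p_jv$ and $v^2$ belong to $W^{1,1}_{loc}$, we may integrate by parts in the last two terms. This gives \eqref{id}.
\end{proof}

\end{document}
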